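\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title[Additive groups of simple skew braces]{The additive groups of finite simple skew braces of nilpotent type}
\author{Claude}
\date{Autonomous unpublished manuscript}

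\begin{document}

\begin{abstract}
We determine, up to abelian direct factors, which nilpotent groups are additive groups of finite simple skew braces. For a finite nilpotent group $N$, some product $N\times A$ with $A$ finite abelian is such a group if and only if
\[
N=Z(N)[N,S]
\]
for a solvable subgroup $S\le\Aut(N)$. When this fails, $N$ is not even a direct factor of the additive group of a finite simple skew brace of nilpotent type. A refined criterion controls the primes and the exponent of $A$ and is exact as soon as $A$ is large. In particular, every nilpotency class and every derived length occurs, over any finite set of at least two primes. For an odd prime $p$, a prime $q\ne p$ and a sufficiently large extraspecial $p$-group $E$, we show that $E\times C_q$ occurs if and only if $p\mid(q-1)$ and $E$ has exponent $p$. We also characterize the direct factors of additive groups of arbitrary finite simple skew braces.
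\end{abstract}

\maketitle

\section{Introduction}

Let us say that a finite group \emph{carries} a simple skew brace if it is isomorphic to the additive group of one. Many abelian groups are known to have this property. After the first non-trivial examples of Bachiller~\cite{Bachiller18}, simple left braces were produced in large numbers by means of asymmetric products~\cite{BCJO19}. Ced\'o, Jespers and Okni\'nski realized all orders with a prescribed set of at least two prime divisors and sufficiently large exponents~\cite{CJO20}, and embedded every finite abelian group in the additive group of a simple left brace~\cite{CJO21}. Among non-nilpotent solvable groups, examples are provided by $A_4$~\cite{KSV21} and by a family due to Byott~\cite{Byott26}.

Between these two cases lie the non-abelian nilpotent groups. While a finite simple skew brace with nilpotent multiplicative group has prime order~\cite{DE26}, Damele~\cite{DameleIB} recently showed that the additive group can be nilpotent and non-abelian. For odd primes $p,q$ with $p\mid(q-1)$, he proved that $E\times C_q$ carries a simple skew brace when $E$ is extraspecial of exponent $p$ and order $p^{2m(q-1)+1}$. His kernel--wreath construction~\cite{DameleKW} then yields certain direct powers of these groups. All these groups have odd order and class two, and we know of no other non-abelian nilpotent examples in the literature.

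There is a natural obstruction. If $X$ is the additive group of a non-trivial finite simple skew brace and $G$ is its multiplicative group, then $X=[X,G]$ for the lambda action, and $G$ is solvable when $X$ is nilpotent. Our main result says that, up to abelian direct factors, there is no other obstruction.

\begin{main}\label{thm:A}
For a finite nilpotent group $N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $N$ is a direct factor of the additive group of a finite simple skew brace of nilpotent type.
\item[(b)] $N\times A$ carries a simple skew brace for some finite abelian group $A$.
\item[(c)] $N=Z(N)[N,S]$ for some solvable subgroup $S\le\Aut(N)$.
\end{enumerate}
\end{main}

The abelian factor can be controlled. Write $\pi(e)$ for the set of prime divisors of $e$, put $\pi(N)=\pi(|N|)$, and let
\[
Z_{(e)}(N)=\{z\in Z(N):z^e=1\}.
\]

\begin{main}\label{thm:B}
Let $N$ be a finite nilpotent group and let $e$ be a positive integer with $|\pi(e)|\ge2$ and $\pi(N)\subseteq\pi(e)$. The following are equivalent.
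\begin{enumerate}
\item[(a)] $N\times A$ carries a simple skew brace for some finite abelian group $A$ of exponent dividing $e$.
\item[(b)] There is an $n$ such that $N\times C_e^{\,n}\times A$ carries a simple skew brace for every finite abelian group $A$ of exponent dividing $e$.
\item[(c)] $N=Z_{(e)}(N)[N,S]$ for some solvable $\pi(e)$-subgroup $S\le\Aut(N)$.
\end{enumerate}
\end{main}

Consequently, let $X$ range over the nilpotent groups of bounded exponent and bounded central index whose order is not a prime power. Once all non-trivial Sylow subgroups of $X$ are large, $X$ itself carries a simple skew brace \emph{if and only if} $X=[X,S]$ for a solvable $\pi(X)$-group $S$ of automorphisms (Corollary~\ref{cor:asymptotic}). Moreover, for every finite nilpotent group $H$ with $|\pi(H)|\ge2$ there are finite simple skew braces whose additive group maps onto $H$ and has the same class, derived length and exponent as $H$ (Corollary~\ref{cor:class}).

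For the orders $p^nq$ considered in~\cite{DameleIB} we prove a similar criterion (Theorem~\ref{thm:pnq}). It shows that every class already occurs in these orders whenever $p\mid(q-1)$, the prime $p=2$ included. For extraspecial groups no additional factor is needed.

\begin{main}\label{thm:C}
Let $p$ be an odd prime, let $q\ne p$ be a prime, and let $E$ be extraspecial of order $p^{2n+1}$. If $E\times C_q$ carries a simple skew brace, then $p\mid(q-1)$ and $E$ has exponent $p$. The converse holds for all sufficiently large $n$, and for every $n$ divisible by $\lcm(p,\ord_q(p))$.
\end{main}

Here $\ord_q(p)$ is the order of $p$ modulo $q$. When $p\mid(q-1)$, the number $\lcm(p,\ord_q(p))$ divides $q-1$, so Theorem~\ref{thm:C} contains \cite[Theorem~B]{DameleIB}. Finally, the method is not confined to nilpotent groups.

\begin{main}\label{thm:D}
A finite group $N$ is a direct factor of the additive group of a finite simple skew brace if and only if $N=Z(N)[N,\Aut(N)]$.
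\end{main}

We do not determine the least $n$ in Theorem~\ref{thm:B}, nor all the small values of $n$ in Theorem~\ref{thm:C}. Some hypothesis on size is unavoidable. The group $X=C_2^2\times C_3$ satisfies $X=[X,\Aut(X)]$ with $\Aut(X)$ a solvable $\{2,3\}$-group, but it carries no simple skew brace, because every group of order $12$ has a normal Sylow subgroup.

Our simple skew braces are asymmetric products in the sense of Catino, Colazzo and Stefanelli~\cite{CCS16}, formed with a biadditive map that need not be symmetric. The simplicity criterion is modelled on \cite[Section~3]{BCJO19}, the use of hyperbolic forms follows~\cite{CJO21}, and the idea of twisting the addition by an alternating part comes from~\cite{DameleIB}. Unlike the inverse Baer deformation, the construction starts from a skew brace that need be neither simple nor of abelian type. This is what allows the additive group to be prescribed.

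Section~2 contains the notation and the necessary conditions. In Section~3 we make a given solvable group of automorphisms act through a left brace. Section~4 turns the resulting skew braces into simple ones. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D} are proved in Section~5, and Section~6 treats the orders $p^nq$ and Theorem~\ref{thm:C}.

\section{Preliminaries and the necessary conditions}

Groups, modules and skew braces are finite throughout. We write $n_p$ and $n_{p'}$ for the $p$-part and the $p'$-part of an integer $n$. If $S$ acts on a group $N$, then $[N,S]$ is the normal subgroup generated by the elements $x^{-1}s(x)$.

\subsection{Skew braces}
Our terminology is that of \cite{GV17,CSV19}. A \emph{skew brace} $(B,+,\circ)$ consists of two group structures on $B$ such that every map $\lambda_a(b)=-a+a\circ b$ is an automorphism of $(B,+)$. Then $(B,\circ)$ acts on $(B,+)$ through $\lambda$. The skew brace is \emph{trivial} if this action is trivial, a \emph{left brace} if $(B,+)$ is abelian, and of \emph{nilpotent type} if $(B,+)$ is nilpotent. An \emph{ideal} is a $\lambda$-invariant subset that is a normal subgroup for both operations, and $B\ne0$ is \emph{simple} if it has no ideals other than $0$ and $B$.

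Put $a*b=\lambda_a(b)-b$. The additive subgroup $B*B$ generated by these elements is an ideal~\cite{CSV19}. An ideal containing $a$ or $b$ contains $a*b$. Every characteristic subgroup of $(B,+)$ is $\lambda$-invariant, and hence a subgroup of $(B,\circ)$.

An action of a group $G$ on a group $(X,+)$ is \emph{affine} if each $g\in G$ acts as $x\mapsto a_g+\alpha_g(x)$ with $a_g\in X$ and $\alpha_g\in\Aut(X)$. A regular affine action gives a skew brace with additive group $X$ and multiplicative group $G$ \cite[Theorem~4.2]{GV17}.

Let $C$ be a skew brace and let $(C,\circ)$ act on a group $N$. The \emph{semidirect product} $N\rtimes C$ is the skew brace with additive group $N\times(C,+)$ and multiplicative group $N\rtimes(C,\circ)$. Since $(1,c)*(x,0)=(c(x)x^{-1},0)$, we have:
\begin{equation}\label{eq:semidirect}
\text{an ideal of $N\rtimes C$ containing $C$ contains $[N,(C,\circ)]$.}
\end{equation}

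We also use some standard facts on modules~\cite{Webb}. Projective $\F_pG$-modules are injective and have isomorphic head and socle. An element of order $p$ acts non-trivially on every non-zero projective $\F_pG$-module. If a $p'$-group $H$ acts on a $p$-group $Y$, then $[[Y,H],H]=[Y,H]$, and $Y=C_Y(H)\oplus[Y,H]$ when $Y$ is abelian.

\subsection{The obstruction}

\begin{lemma}\label{lem:perfect}
Let $B$ be a simple skew brace, $X=(B,+)$ and $G=(B,\circ)$. Either $B$ is trivial and $X$ is a simple group, or $X=[X,G]$. If $X$ is nilpotent, then $G$ is solvable.
\end{lemma}

\begin{proof}
The first assertion holds because $[X,G]=B*B$ is an ideal. The second is well known~\cite{Byott15}: the Hall subgroups of $X$ are characteristic, so $G$ has Hall subgroups for all sets of primes, and P.~Hall's theorem applies.
\end{proof}

The next two lemmas pass this condition from $X$ to a direct factor.

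\begin{lemma}\label{lem:descent-e}
Let $X=N\times A$, with $A$ abelian of exponent dividing $e$, and let $G$ act on $X$ with $X=[X,G]$. Then there are a group $S$ acting on $N$ with $N=Z_{(e)}(N)[N,S]$ and an epimorphism $S\to G$ whose kernel is a nilpotent $\pi(e)$-group.
\end{lemma}

\begin{proof}
An abelian direct factor of $N$ of exponent dividing $e$ lies in $Z_{(e)}(N)$. We may move it into $A$ and let $S$ act trivially on it. So assume that $N$ has no such non-trivial factor, and put $Z=Z_{(e)}(N)$.

The set $\Hom(N,Z)$ is a finite ring annihilated by $e$, with composition as its product. For $f$ in this ring, Fitting's lemma gives $N=\operatorname{Im}f^k\times\ker f^k$ for large $k$. Hence $\operatorname{Im}f^k=1$, and the ring is nil. The endomorphisms of $N$ inducing the identity on $N/Z$ are the maps $x\mapsto xf(x)$. They are therefore automorphisms, and they form the adjoint group of this ring, which is a nilpotent $\pi(e)$-group.

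The subgroup $Z\times A=Z_{(e)}(X)$ is characteristic, so $G$ acts on $N/Z$, and $[N/Z,G]=N/Z$. For $g\in G$, let $g_N:N\to N$ be the restriction of $g$ followed by the projection onto $N$. It induces the same map on $N/Z$ as $g$. Thus $(g^{-1})_Ng_N$ induces the identity and is bijective, so $g_N\in\Aut(N)$. It follows that
\[
S=\{(g,s)\in G\times\Aut(N):g\text{ and }s\text{ agree on }N/Z\}
\]
has the required properties.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $N$ be a direct factor of $X$, and let $G$ act on $X$ with $X=[X,G]$. Then $N=N'Z(N)[N,S]$ for some $S\le\Aut(N)$, which can be chosen solvable if $G$ is solvable.
\end{lemma}

\begin{proof}
Write $X=X_1\times\dots\times X_r$ with the $X_i$ indecomposable and $N$ the product of some of them. By the Krull--Remak--Schmidt theorem \cite[3.3.8]{Robinson}, any two decompositions into indecomposable factors are related by a central automorphism. So every automorphism of $X$ agrees modulo $Z(X)$ with one that permutes the $X_i$. Thus $G$ permutes the non-trivial factors $\bar X_i=X_i/Z(X_i)$ of $\bar X=X/Z(X)$, and the stabilizer $G_i$ of such a factor acts on it by automorphisms that lift to $X_i$.

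Choose $S_i\le\Aut(X_i)$ minimal among the subgroups inducing the same group on $\bar X_i$ as $G_i$. By minimality, the kernel of the action of $S_i$ on $\bar X_i$ lies in the Frattini subgroup of $S_i$. Hence $S_i$ is solvable if $G$ is.

Suppose that $X_i\ne X_i'Z(X_i)[X_i,S_i]$. Then there is a non-trivial $G_i$-invariant homomorphism $\varphi$ from $\bar X_i$ to an abelian group. Define $\psi$ to be $\varphi g^{-1}$ on $g(\bar X_i)$, for $g\in G$, and trivial on the remaining factors. This is a well-defined, non-trivial, $G$-invariant homomorphism on $\bar X$, contrary to $\bar X=[\bar X,G]$. We may therefore take for $S$ the product of the $S_i$ over the non-abelian factors $X_i$ of $N$.
\end{proof}

\section{Solvable groups acting through left braces}

To use \eqref{eq:semidirect} we need a left brace whose multiplicative group maps onto a given solvable group $S$. The group $S$ need not itself be the multiplicative group of a left brace~\cite{Bachiller16}. It always embeds in one \cite[Corollary~3.6]{CJR10}, but this does not suffice here. We work one prime at a time.

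\begin{definition}
A group is \emph{$p$-affine} if it has a transitive affine action on a finite $\F_p$-vector space with point stabilizers of order prime to $p$.
\end{definition}

The proof of the following lemma is an equivariant form of Higman's linearization trick~\cite{Higman}.

\begin{lemma}\label{lem:extension}
Let $M$ be an elementary abelian normal $p$-subgroup of a group $\Gamma$, and suppose that $G=\Gamma/M$ is $p$-affine. Then $L\rtimes\Gamma$ is $p$-affine for some $\F_pG$-module $L$.
\end{lemma}

\begin{proof}
Let $A$ be the space on which $G$ acts, and let $H$ be the stabilizer of $0$. Put $\hat A=A\oplus\F_p$ and $\hat a=(a,1)$. There is a linear action of $G$ on $\hat A$ with $g\hat a=\widehat{g\cdot a}$.

By the Kaloujnine--Krasner theorem, $\Gamma$ embeds in $M\wr G=F\rtimes G$, where $F=M^{|G|}$, compatibly with the projections onto $G$. Write the embedding as $\gamma\mapsto(\delta(\gamma),\gamma M)$. Then $\delta$ is a $1$-cocycle, and it identifies $M$ with a submodule of $F$. By Maschke's theorem there is an $H$-equivariant projection $\rho_0:F\to M$. Setting $\rho_{g\cdot0}=g\rho_0g^{-1}$, we obtain projections $\rho_a:F\to M$ for all $a\in A$.

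Let $k=|A|$. For $a\ne a'$, some linear form on $\hat A$ is $1$ at $\hat a$ and $0$ at $\hat a'$. Taking tensor products of such forms, we see that the vectors $\hat a^{\otimes k}$ are linearly independent. Their span is the permutation module $\F_p[G/H]$. It is projective, and so it is a direct summand of $\hat A^{\otimes k}$. Hence there is a $G$-homomorphism
\[
\Psi:F\otimes\hat A^{\otimes k}\longrightarrow M,\qquad \Psi(f\otimes\hat a^{\otimes k})=\rho_a(f).
\]
Put $L=\bigoplus_{i=0}^kF\otimes\hat A^{\otimes i}$ and $Y=L\oplus M$. For $a\in A$ define a linear map $T_a:L\to Y$ by
\[
T_a(l_0,\dots,l_k)=\bigl(l_0,\ l_1-l_0\otimes\hat a,\ \dots,\ l_k-l_{k-1}\otimes\hat a;\ \Psi(l_k)\bigr).
\]
For fixed $l$, the map $a\mapsto T_a(l)$ is affine, and $gT_a(l)=T_{g\cdot a}(gl)$. Regard $\delta$ as taking values in the summand $i=0$ of $L\subseteq Y$. The formulas
\[
l\cdot(a,y)=(a,\ y+T_a(l)),\qquad \gamma\cdot(a,y)=(\gamma\cdot a,\ \gamma y+\delta(\gamma))
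\]
then define an affine action of $L\rtimes\Gamma$ on $A\oplus Y$.

The subgroup $L\times M$ acts on the fibre $\{a\}\times Y$ by translations, through the homomorphism $(l,m)\mapsto T_a(l)+\delta(m)$. If $(l,m)$ lies in its kernel, then $l_i=-m\otimes\hat a^{\otimes i}$ for every $i$, and
\[
0=\Psi(l_k)=-\rho_a(m)=-m.
\]
So this homomorphism is injective, and it is bijective because $|L\times M|=|Y|$. Since $\Gamma$ permutes the fibres transitively, the action is transitive. Its stabilizers have order $|L||\Gamma|/(|A||Y|)=|H|$.
\end{proof}

\begin{lemma}\label{lem:local}
For every solvable group $S$ and every prime $p$ there is a $p$-group $K_p$, acted on by $S$, such that $K_p\rtimes S$ is $p$-affine.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=1$ being clear. Let $M$ be a minimal normal subgroup of $S$, and let $K$ be a $p$-group with $K\rtimes(S/M)$ $p$-affine. Then $M$ is normal in $\Gamma=K\rtimes S$, and $\Gamma/M$ is $p$-affine. If $M$ is a $p'$-group, then $\Gamma$ is $p$-affine. Otherwise Lemma~\ref{lem:extension} applies, and we take $K_p=L\rtimes K$.
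\end{proof}

\begin{proposition}\label{prop:cover}
Let $S$ be a solvable $\pi(e)$-group. For some $r$ there is a left brace with additive group $C_e^{\,r}$ whose multiplicative group maps onto $S$.
\end{proposition}

\begin{proof}
For $p\mid e$, let $A_p$ be the space on which $K_p\rtimes S$ acts. The group $G=(\prod_{p\mid e}K_p)\rtimes S$ acts transitively on $A_p$ with $p'$-stabilizers, so $|A_p|=|G|_p$. Hence $G$ acts freely, and therefore regularly, on $A=\prod_pA_p$.

View $A$ as a $(\Z/e)G$-module through the linear part of this action, and choose an epimorphism $\theta:\tilde A\to A$ from a free $(\Z/e)G$-module. Then
\[
\tilde G=\{(a,g)\in\tilde A\rtimes G:\theta(a)=g\cdot0\}
\]
is a subgroup of $\tilde A\rtimes G$ that maps onto $G$. Each $a\in\tilde A$ occurs in exactly one of its elements. So its affine action $x\mapsto a+gx$ on $\tilde A$ is regular.
\end{proof}

\section{Simple asymmetric products}

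Let $D$ be a skew brace and $G=(D,\circ)$, so that $Z(D,+)$ is a $G$-module. Let $V$ be a $G$-module and let $b:V\times V\to Z(D,+)$ be biadditive and $G$-equivariant. On $V\times D$ define
\begin{align*}
(v,x)+(w,y)&=\bigl(v+w,\ x+y+b(v,w)\bigr),\\
(v,x)\circ(w,y)&=(v+xw,\ x\circ y).
\end{align*}
The first operation is a group law because $b$ is biadditive with central values, and the second is the law of $V\rtimes G$. We have
\begin{equation}\label{eq:lambda}
\lambda_{(v,x)}(w,y)=\bigl(xw,\ \lambda_x(y)-b(v,xw)\bigr).
\end{equation}
This map is the composite of the additive automorphisms $(w,y)\mapsto(xw,\lambda_x(y))$ and $(w,y)\mapsto(w,y-b(v,w))$. We thus obtain a skew brace $V\rtimes_bD$, in which $D=0\times D$ is a sub-skew brace.

Suppose that $b$ is the \emph{polarization} of an equivariant biadditive map $c:V\times V\to Z(D,+)$, that is, $b(v,w)=c(v,w)+c(w,v)$. Then $(v,x)\mapsto(v,x-c(v,v))$ is an isomorphism
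\begin{equation}\label{eq:split}
(V\rtimes_bD,+)\cong V\times(D,+).
\end{equation}

\begin{proposition}[Simplicity criterion]\label{prop:simple}
Suppose that $D\ne0$ and that
\begin{enumerate}
\item[(S1)] $V=[V,G]$;
\item[(S2)] for every $v\ne0$ there is $w\in V$ with $b(v,w)\ne0$ or $b(w,v)\ne0$;
\item[(S3)] for every normal subgroup $K\ne1$ of $G$, the set $b([V,K],V)$ generates $D$ as an ideal.
\end{enumerate}
Then $V\rtimes_bD$ is simple.
\end{proposition}

\begin{proof}
Let $I\ne0$ be an ideal. Then $J=I\cap D$ is an ideal of $D$. By (S3), $G$ is faithful on $V$. Hence $V$ is self-centralizing in $V\rtimes G$, and the normal subgroup $I$ contains some $(v,0)\ne0$.

By \eqref{eq:lambda}, $(v,0)*(w,0)=(0,-b(v,w))$. Therefore
\begin{equation}\label{eq:values}
b(v,w),\ b(w,v)\in J\qquad\text{whenever }(v,0)\in I\text{ and }w\in V.
\end{equation}
So $J\ne0$ by (S2). Since $I$ is normal in $V\rtimes G$, it contains $[V,J]\times0$. Now \eqref{eq:values} and (S3) give $J=D$. By (S1), $I$ also contains $V\times0$, and so $I$ is the whole skew brace.
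\end{proof}

We next construct modules satisfying these conditions. Call an $\F_pG$-module \emph{reduced} if it has no non-zero trivial submodule or quotient.

\begin{lemma}\label{lem:W}
Let $G$ be a group with $|G|_{p'}>2$, and let $R=O^p(G)$ be the subgroup generated by its $p'$-elements. There is a reduced $\F_pG$-module $W$ such that, for every normal subgroup $K\ne1$, there are $w\in[W,K]$ and $h\in R$ with $w$ and $hw$ linearly independent. In particular, $W$ is faithful.
\end{lemma}

\begin{proof}
Write $\F_pG=P_0\oplus W$, where $P_0$ is the projective cover of the trivial module. Then $W$ is a sum of projective covers of non-trivial simple modules, each of which occurs. So $W$ is reduced, and $W\ne0$ because $G$ is not a $p$-group. If the assertion fails for $K$, then $R$ acts on $[W,K]$ by scalars. We show that this forces $|R|_{p'}\le2$, whereas $|R|_{p'}=|G|_{p'}$.

Suppose that $p\nmid|K|$. As $P_0=C_{P_0}(K)\oplus[P_0,K]$ is indecomposable and has a trivial quotient, $[P_0,K]=0$. Thus $[W,K]=[\F_pG,K]$ contains $k-1$ for some $k\ne1$ in $K$. The element $hk-h$ is a multiple of $k-1$ only if $h\in\{1,k\}$. Hence $|R|\le2$.

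Suppose that $p\mid|K|$. Then $K$ acts non-trivially on each indecomposable summand of $W$, so $[W,K]$ contains its simple socle. Thus $R$ acts on all non-trivial simple $\F_pG$-modules by one and the same character $\chi:R\to\F_p^\times$. Every composition factor of $\F_pR\subseteq\F_pG$ is therefore $1$ or $\chi$. It follows that $\chi^2=1$ and that $\ker\chi$ is a $p$-group. Hence $|R|_{p'}\le2$.
\end{proof}

Let $\Lambda=\Z/p^k$ and let $P$ be a projective $\Lambda G$-module with $P=[P,G]$. Put $P^*=\Hom(P,\Lambda)$. The projective module $P/pP$ has no trivial quotient, and hence no trivial submodule. Since $P^*/pP^*\cong(P/pP)^*$, we get $P^*=[P^*,G]$. If $u\in Z(D,+)$ is a $G$-fixed element of order $p^k$, the \emph{hyperbolic form} on $P\oplus P^*$ is
\begin{equation}\label{eq:hyperbolic}
\eta\bigl((x,f),(x',f')\bigr)=f(x')u.
\end{equation}
The module $P\oplus P^*$ is free over $\Lambda$ and satisfies (S1), and the polarization of $\eta$ satisfies (S2).

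\begin{lemma}\label{lem:form}
Suppose that $|G|_{p'}>2$. Let $U\le Z(D,+)$ be a submodule of exponent $p^k$ containing a $G$-fixed element $u$ of order $p^k$. There are a $G$-module $V$, free over $\Lambda$, and an equivariant biadditive map $c:V\times V\to U$ with the following properties. The module $V$ and the polarization $b$ of $c$ satisfy \textup{(S1)} and \textup{(S2)}, and $b([V,K],V)$ generates $U$ for every normal subgroup $K\ne1$ of $G$.
\end{lemma}

\begin{proof}
Put $\bar U=U/pU$, take $W$ and $R$ from Lemma~\ref{lem:W}, and let
\[
W_1=[\Hom(W,\bar U),R],\qquad V_0=W\oplus W_1,\qquad c_0\bigl((w,f),(w',f')\bigr)=f(w').
\]
Since $R$ is generated by $p'$-elements, coprime action gives $W_1=[W_1,R]$. Thus $V_0=[V_0,G]$.

Given $K$, choose $w$ and $h$ as in Lemma~\ref{lem:W}. For any $\bar z\in\bar U$ there is $f\in\Hom(W,\bar U)$ with $f(w)=\bar z$ and $f(hw)=0$. Then $f-h^{-1}\cdot f$ lies in $W_1$ and takes the value $\bar z$ at $w$. So the polarization of $c_0$ maps $[V_0,K]\times V_0$ onto $\bar U$.

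Let $P\to V_0$ be a projective cover over $\Lambda G$. It has the same simple quotients as $V_0$, so $P=[P,G]$. As $P\otimes_\Lambda P$ is projective, the pullback of $c_0$ to $P$ lifts to an equivariant biadditive map $c_1:P\times P\to U$. On $V=P\oplus P^*$ put
\[
c\bigl((x,f),(x',f')\bigr)=c_1(x,x')+f(x')u.
\]
Condition (S1) holds. For (S2), pair $(x,f)$ with a suitable $(0,f')$ if $x\ne0$, and with a suitable $(x',0)$ if $x=0$. Finally, $[P,K]$ maps onto $[V_0,K]$. Hence $b([P,K],P)$ generates $U$ modulo $pU$, and therefore generates $U$.
\end{proof}

\begin{theorem}\label{thm:padding}
Let $e>1$, and let $D$ be a skew brace generated as an ideal by $Z_{(e)}(D,+)$. If $e$ is a power of a prime $p$, assume that $|D|_{p'}>2$. Then there is an $n$ such that
\[
(D,+)\times C_e^{\,n}\times A
\]
carries a simple skew brace for every abelian group $A$ of exponent dividing $e$.
\end{theorem}

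\begin{proof}
Replace $D$ by its direct product with the trivial brace $C_e^2$. The hypothesis is preserved, and now $|D|_{p'}>2$ for every $p\mid e$. Let $m$ range over the prime powers $m>1$ dividing $e$. For each $m$, the group $G=(D,\circ)$ fixes an element of order $m$ in $Z(D,+)$. Since $|\pi(G)|\ge2$, there is also a non-zero projective $(\Z/m)G$-module $P_m$ with $P_m=[P_m,G]$. Let
\[
H_m=P_m\oplus P_m^*\cong C_m^{\,d_m},
\]
equipped with the hyperbolic form \eqref{eq:hyperbolic}.

Consider a group $A_1=\prod_mC_m^{\,a_m}$. Let $i_m$ be the least non-negative residue of $a_m$ modulo $d_m$, and let $D_1$ be the direct product of $D$ with the trivial brace $\prod_mC_m^{\,i_m}$. Only finitely many skew braces $D_1$ arise in this way, and each is generated as an ideal by $Z_{(e)}(D_1,+)$. For each of them and each $p\mid e$, apply Lemma~\ref{lem:form} to the Sylow $p$-subgroup of $Z_{(e)}(D_1,+)$. This gives a module $V_p\cong C_{e_p}^{\,r_p}$ with a form. The ranks $r_p$ are bounded independently of $A_1$.

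Let $(D_1,\circ)$ act on $H_m$ through $G$. For integers $t_m\ge0$, form the orthogonal sum
\[
V=\bigoplus_{p\mid e}V_p^{\,d_{e_p}}\oplus\bigoplus_mH_m^{\,t_m},
\]
and let $b$ be the polarization of its form. Conditions (S1) and (S2) hold on each summand, and (S3) holds because every $V_p$ occurs. So $V\rtimes_bD_1$ is simple, with additive group $V\times(D_1,+)$ by \eqref{eq:split}.

If $a_{e_p}\ge d_{e_p}(r_p+1)$ for all $p\mid e$, the $t_m$ can be chosen so that $V\times\prod_mC_m^{\,i_m}\cong A_1$. These inequalities hold for every $A_1=C_e^{\,n}\times A$ once $n$ is large enough.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (b) implies (a). Assume (a), and let $B$ be a simple skew brace with additive group $X=N\times A$. If $B$ is trivial, then $X$ has prime order and (c) holds with $S=1$. Otherwise, by Lemma~\ref{lem:perfect}, $G=(B,\circ)$ is a solvable $\pi(e)$-group with $X=[X,G]$. The image in $\Aut(N)$ of the group provided by Lemma~\ref{lem:descent-e} satisfies (c).

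Assume (c). By Proposition~\ref{prop:cover} there is a left brace $C$ with additive group $C_e^{\,r}$ and an epimorphism $(C,\circ)\to S$. Form $D=N\rtimes C$. Then
\[
(D,+)=N\times C_e^{\,r},\qquad Z_{(e)}(D,+)=Z_{(e)}(N)\times C.
\]
By \eqref{eq:semidirect}, the ideal generated by the latter group contains $Z_{(e)}(N)[N,S]=N$, so it is $D$. Theorem~\ref{thm:padding} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (b) implies (a). Assume (a). If the skew brace is trivial, then $N$ is abelian and (c) holds. Otherwise Lemmas~\ref{lem:perfect} and~\ref{lem:descent} give $N=N'Z(N)[N,S]$ with $S$ solvable. As $N'$ lies in the Frattini subgroup of $N$, (c) follows. Finally, if (c) holds, then Theorem~\ref{thm:B} with $e=6|N||S|$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\Gamma=\Aut(N)$, and note that $N'\le[N,\Gamma]$. The condition is necessary by Lemmas~\ref{lem:perfect} and~\ref{lem:descent}, since it holds when $N$ is trivial or simple.

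Conversely, suppose that $N=Z(N)[N,\Gamma]$. Embed $\Gamma$ in a non-abelian simple alternating group $T$, and let
\[
Y=\{f:T\to N:\ f(st)=s(f(t))\text{ for }s\in\Gamma,\ t\in T\}\cong N^{|T:\Gamma|},
\]
with $T$ acting by right translation. Then $T$ permutes the factors transitively, and $\Gamma$ acts on one of them as it does on $N$. Hence $Y=Z(Y)[Y,T]$.

Let $C_2$ act on $T$ as conjugation by an involution $\iota\in T$, and form the skew brace $C=T\rtimes C_2$. The map $(x,i)\mapsto x\iota^i$ is an epimorphism $(C,\circ)\to T$, so we can form $D=Y\rtimes C$. For $e=6|N|$ we have $Z_{(e)}(D,+)=Z(Y)\times C_2$. By \eqref{eq:semidirect}, the ideal generated by this group contains $[T,\langle\iota\rangle]=T$, hence $C$, and hence $Y$. By Theorem~\ref{thm:padding}, $Y\times T\times C_2\times C_e^{\,n}$ carries a simple skew brace for some $n$.
\end{proof}

\begin{corollary}\label{cor:asymptotic}
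For every $k$ there is a number $f(k)$ with the following property. Let $X$ be a nilpotent group with $|\pi(X)|\ge2$, whose exponent and central index $|X:Z(X)|$ are at most $k$, and whose non-trivial Sylow subgroups all have order at least $f(k)$. Then $X$ carries a simple skew brace if and only if $X=[X,S]$ for some solvable $\pi(X)$-subgroup $S\le\Aut(X)$.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{lem:perfect}. For sufficiency, we first show that $X=N\times A$ with $A$ abelian and $|N|$ bounded in terms of $k$. Let $H$ be generated by a transversal of $Z=Z(X)$. By Schreier's lemma, $H\cap Z$ is generated by at most $k^2$ elements. In a free $\Z/p^j$-module, any $k^2$ elements lie in a direct summand of rank at most $k^2$. Hence $Z=Z_1\times A$ with $H\cap Z\le Z_1$ and $|Z_1|$ bounded. Take $N=HZ_1$; then $N\cap Z=Z_1$, as required.

If $f(k)$ does not exist, there are counterexamples $X_i=N_i\times A_i$ in which the least order of a non-trivial Sylow subgroup tends to infinity. Pass to a subsequence on which $N_i$ is constant and the multiplicity in $A_i$ of each cyclic group of prime-power order is either constant or positive and tending to infinity. Absorbing the factors of constant multiplicity, we get $X_i=N\times A_i$, where the exponent $e$ of $A_i$ is independent of $i$ and $\pi(e)=\pi(X_i)$. By Lemma~\ref{lem:descent-e}, $N$ satisfies condition (c) of Theorem~\ref{thm:B}. For any $n$, the group $C_e^{\,n}$ is a direct factor of $A_i$ when $i$ is large. So $X_i$ carries a simple skew brace for large $i$, a contradiction.
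\end{proof}

\begin{corollary}\label{cor:class}
Let $H$ be a nilpotent group with $|\pi(H)|\ge2$. Whenever all the exponents $n(p)$ are sufficiently large, there is a simple skew brace of order $\prod_{p\in\pi(H)}p^{n(p)}$ whose additive group maps onto $H$ and embeds in a direct power of $H$. In particular, this additive group has the same class, derived length and exponent as $H$.
\end{corollary}

\begin{proof}
For each $p\in\pi(H)$ choose $q\in\pi(H)\setminus\{p\}$. Let $C_q$ permute the coordinates of $H_p^{\,q}$ cyclically, where $H_p$ is the Sylow $p$-subgroup of $H$, and put $N_p=[H_p^{\,q},C_q]$. By coprime action, $N_p=[N_p,C_q]$. The group $N_p$ contains all elements $(x^{-1},x,1,\dots,1)$, so it maps onto $H_p$. Apply Theorem~\ref{thm:B} to $N=\prod_pN_p$ with $e=\prod_{p\in\pi(H)}p$.
\end{proof}

\section{Simple skew braces of order \texorpdfstring{$p^nq$}{pnq}}

Let $p$ and $q$ be distinct primes. Call a group $S$ \emph{of type $(p,q)$} if its order is $p^aq$ for some $a$ and its Sylow $p$-subgroups are not normal. Such a group is solvable, and the Fitting subgroup of $S/O_p(S)$ is self-centralizing of order $q$. Hence $p\mid(q-1)$, and $S$ acts transitively and affinely on $\F_q$ with its Sylow $p$-subgroups as stabilizers. A Sylow $p$-subgroup has prime index, so its normal closure is $S$.

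The multiplicative group of a simple skew brace of nilpotent type and order $p^nq$, with $n\ge1$, is of type $(p,q)$. Otherwise the additive Sylow $p$-subgroup would be an ideal.

\begin{theorem}\label{thm:pnq}
For a $p$-group $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P\times C_p^{\,n}\times C_q$ carries a simple skew brace for some $n\ge1$.
\item[(b)] $P\times C_p^{\,n}\times C_q$ carries a simple skew brace for all sufficiently large $n$.
\item[(c)] Some group $S$ of type $(p,q)$ acts on $P$ with $P=Z_{(p)}(P)[P,S]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). If (a) holds, then the multiplicative group $G$ is of type $(p,q)$, and $[P\times C_p^{\,n},G]=P\times C_p^{\,n}$ by Lemma~\ref{lem:perfect}. Lemma~\ref{lem:descent-e} with $e=p$ gives (c).

Assume (c), and let $G=K_p\rtimes S$ act on $A_p$ as in Lemma~\ref{lem:local}. It also acts on $\F_q$ through $S$, and the resulting affine action on $A_p\times\F_q$ is regular. Let $C$ be the corresponding left brace. As $G$ is of type $(p,q)$, the subgroup $A_p$ generates $C$ as an ideal. By \eqref{eq:semidirect}, $D=P\rtimes C$ is generated as an ideal by $Z_{(p)}(D,+)$. Since $|D|_{p'}=q>2$, Theorem~\ref{thm:padding} with $e=p$ gives (b).
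\end{proof}

For the rest of the section assume that $p\mid(q-1)$, except in the first paragraph of the proof of Theorem~\ref{thm:C}. Fix $\gamma\in\F_q^\times$ of order $p$, and let
\[
F=\langle\sigma,\tau:\sigma^q=\tau^p=1,\ \tau\sigma\tau^{-1}=\sigma^\gamma\rangle,\qquad Q=\langle\sigma\rangle.
\]
For any $p$-group $H\ne1$, the group $F$ permutes the coordinates of $H^q$, and $P=[H^q,Q]$ satisfies (c). As in Corollary~\ref{cor:class}, it follows that for all large $n$ there is a simple skew brace of order $p^nq$ whose additive Sylow $p$-subgroup has the class, derived length and exponent of $H$.

We turn to extraspecial groups, and assume that $p$ is odd. Let $E_n$ be the extraspecial group of order $p^{2n+1}$ and exponent $p$, and put $E_0=C_p$.

\begin{lemma}\label{lem:heisenberg}
Let $D$ be a skew brace with additive group $E_n\times C_q$, generated as an ideal by $Z(E_n)$. Let $W$ be a faithful reduced $\F_pG$-module, where $G=(D,\circ)$. Then $E_{n+\dim W}\times C_q$ carries a simple skew brace with multiplicative group $(W\oplus W^*)\rtimes G$.
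\end{lemma}

\begin{proof}
Since $|G|$ is prime to $p-1$, the group $G$ fixes a generator $u$ of $Z(E_n)$. On $V=W\oplus W^*$ take
\[
b\bigl((w,f),(w',f')\bigr)=f(w')u,
\]
without polarizing. Condition (S1) holds because $W$ is reduced, and (S2) is clear. If $K\ne1$, then $[W^*,K]\ne0$, so $b([V,K],V)=\langle u\rangle$. This gives (S3), and $V\rtimes_bD$ is simple. Its additive group is the central product of $(D,+)$ with the Heisenberg group $V\times\langle u\rangle\cong E_{\dim W}$, amalgamating $\langle u\rangle$.
\end{proof}

Let $\Delta=\langle p,\gamma\rangle\le\F_q^\times$ and $d=|\Delta|=\lcm(p,\ord_q(p))$, and fix a primitive $q$-th root of unity $\zeta$ over $\F_p$. On any $\F_pF$-module, the multiplicity of the eigenvalue $\zeta^i$ of $\sigma$ depends only on $i\Delta$. So a module without non-zero $Q$-fixed vectors has dimension divisible by $d$. One such module is
\[
M=\F_p[x]\Big/\Bigl(\prod_{i\in\Delta}(x-\zeta^i)\Bigr),
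\]
where $\sigma$ acts as multiplication by $x$ and $\tau$ as the substitution $x\mapsto x^\gamma$. It is faithful and reduced, of dimension $d$. Put $V=M\oplus M^*$ and $G_1=V\rtimes F$.

\begin{lemma}\label{lem:Y}
There is a reduced $\F_pG_1$-module $Y$ with $\dim Y\equiv-1\pmod d$.
\end{lemma}

\begin{proof}
Let $\Sigma=\bigoplus_i\Sigma_i$ be the symmetric algebra of $V$, and consider
\[
(\Sigma/\Sigma_{\ge3})\otimes M=M\oplus(V\otimes M)\oplus(\Sigma_2\otimes M).
\]
This is a $G_1$-module, with $F$ acting diagonally and $v\in V$ acting as multiplication by $\exp(v)=1+v+\frac12v^2$. For dual bases $(m_i)$ of $M$ and $(f_i)$ of $M^*$, the element $t=\sum_if_i\otimes m_i\in V\otimes M$ is fixed by $F$. Let $C_0$ be the space of $Q$-fixed vectors in $\Sigma_2\otimes M$. Define $Y=Y_0\oplus Y_1\oplus Y_2$ to be the quotient by the graded submodule
\[
\F_pt\oplus(Vt+C_0).
\]
Then $\dim Y_1=2d^2-1$, while $Y_0$ and $Y_2$ have no non-zero $Q$-fixed vectors. Hence $\dim Y\equiv-1\pmod d$.

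Since $v=\frac12(\exp(v)-\exp(-v))$, the module $Y$ is generated by $Y_0=[Y_0,Q]$. So it has no non-zero trivial quotient.

A $G_1$-fixed vector of $Y$ lies in $Y_1$. It is the image of a $Q$-fixed element $y=\sum_iy_i\otimes m_i$ of $V\otimes M$ with $Vy\subseteq Vt+C_0$. Both $Vy$ and $Vt$ are images of the $Q$-module $V$, so they lie in $[\Sigma_2\otimes M,Q]$. It follows that $Vy\subseteq Vt$. Take $0\ne v\in M$ and write $vy=v't$ with $v'\in V$. Then $vy_i=v'f_i$ in the polynomial ring $\Sigma$ for all $i$. As $v$ and $f_1$ are independent linear forms, $v'=\mu v$ for some $\mu\in\F_p$. Thus $y=\mu t$, and its image in $Y$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $E\times C_q$ carries a simple skew brace, with multiplicative group $G$. Then $G$ is of type $(p,q)$, so $p\mid(q-1)$. In particular $|G|$ is prime to $p-1$, and $G$ acts trivially on $Z(E)$. As $p$ is odd, $x\mapsto x^p$ is a $G$-equivariant homomorphism $E\to Z(E)$. It is therefore trivial on $[E,G]$, which equals $E$ by Lemma~\ref{lem:perfect}. So $E$ has exponent $p$.

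Conversely, let $p\mid(q-1)$. The left brace $C_q\rtimes C_p$ with multiplicative group $F$ is generated as an ideal by $C_p$. Lemma~\ref{lem:heisenberg} with $W=M^j$ shows that $E_{jd}\times C_q$ carries a simple skew brace for every $j\ge1$.

For $j=1$ this skew brace has multiplicative group $G_1$. Being simple, it satisfies the hypothesis of Lemma~\ref{lem:heisenberg} in its turn. By Lemma~\ref{lem:W}, $G_1$ has a faithful reduced module $W_0$. All the modules $W_0\oplus M^i\oplus Y^j$, with $i,j\ge0$, are faithful and reduced. Since $\dim Y$ is prime to $d=\dim M$, their dimensions include all sufficiently large integers. A second application of Lemma~\ref{lem:heisenberg} completes the proof.
\end{proof}

\begin{example}
The two non-abelian groups of order $8$ behave in opposite ways. The group $\Aut(Q_8)\cong S_4$ is of type $(2,3)$, and $[Q_8,S_4]=Q_8$. By Theorem~\ref{thm:pnq},
\[
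Q_8\times C_2^{\,n}\times C_3
\]
carries a simple skew brace for all large $n$. On the other hand, let $P$ be a non-abelian $p$-group whose automorphism group is a $p$-group, such as the dihedral group of order $8$. Then $Z(P)[P,\Aut(P)]\ne P$. By Theorem~\ref{thm:D}, $P$ is not a direct factor of the additive group of any finite simple skew brace.
\end{example}

\begin{example}
For $p=3$ and $q=13$ we have $d=3$. Theorem~\ref{thm:C} gives simple skew braces with additive group $E_n\times C_{13}$ for all multiples $n\ge3$ of $3$ and for all large $n$. The first of them has order $3^7\cdot13$. The family in~\cite{DameleIB} corresponds to the multiples of $12$ and begins at order $3^{25}\cdot13$.
\end{example}

\end{document}
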